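\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{KEYLEMMA}[SATZ]{Key Lemma}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\newtheorem{VERMUTUNG}[SATZ]{Conjecture}
\theoremstyle{definition}
\newtheorem{PAR}[SATZ]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
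\DeclareMathOperator*{\hocolim}{hocolim}

\title{A holomorphic $(p,p)$-Theorem for all smooth projective varieties in large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize {\em 2020 Mathematics Subject Classification:} 14C30, 19D45, 32J25}

{\footnotesize {\em Keywords:} Hodge conjecture, analytic Milnor $K$-sheaves, Deligne cohomology, cotangent complex}

\section*{Abstract}

For every $d$, all Hodge classes of degree $2n-2d$ on all smooth complex projective varieties of sufficiently large dimension $n$ come from the cohomology of the analytic Milnor $K$-sheaf. On any compact K\"ahler manifold, every Hodge class does so after multiplication by the class of a point of $(\PP^1)^N$, where $N$ depends only on the dimension. Consequently the Hodge conjecture is equivalent to a GAGA statement for Milnor $K$-sheaves.

\section{Introduction}

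Let $X$ be a complex manifold, and let $\K_p$ be the sheaf for the classical topology associated with $U\mapsto K^M_p(\OO(U))\otimes\Q$. The assignment
\[ \{f_1,\dots,f_p\}\mapsto (2\pi i)^{-p}\,\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_p}{f_p} \]
is a morphism $\K_p[-p]\to\Omega^\bullet$. It induces maps
\[ \dlog: H^q(X,\K_p)\to F^pH^{p+q}(X,\C), \]
where $F^p$ is the kernel of the map to the cohomology of $\Omega^{<p}$. For compact K\"ahler $X$ this is the Hodge filtration, and $\Hdg^p(X)=F^p\cap H^{2p}(X,\Q)$ is the space of Hodge classes. For projective $X$, Bloch's formula presents the cycle class map as a composition
\begin{equation}\label{eqcl}
\mathrm{CH}^p(X)_\Q\cong H^p(X_{\mathrm{Zar}},\K^M_p)_\Q\longrightarrow H^p(X,\K_p)\xrightarrow{\ \dlog\ }H^{2p}(X,\C).
\end{equation}

\begin{VERMUTUNG}[Hodge]
The image of (\ref{eqcl}) is $\Hdg^p(X)$.
\end{VERMUTUNG}

For $p=1$ the two arrows are treated separately, the first by GAGA and the second by the exponential sequence. H\"ormann \cite{Hor26} pursues the same division for larger $p$. Following him, we say that the {\em holomorphic $(p,p)$-theorem} holds for $X$ if the image of the second arrow contains $\Hdg^p(X)$. He proves this for $p=2$ and complex tori whose normalized period matrix is algebraic. It also holds wherever the Hodge conjecture does, for instance for Abelian fourfolds \cite{Mar25} and, by the recent preprint \cite{Ope26}, for Abelian varieties of CM-type. These results depend on the special geometry of the varieties. The following one does not (see page~\pageref{MAINPROOF} for the proofs).

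\begin{SATZ}[Holomorphic $(p,p)$-Theorem in large codimension]\label{MAIN}
For every $d\ge0$ there is an integer $n(d)$ with the following property. If $X$ is a smooth complex projective variety of dimension $n\ge n(d)$ and $p=n-d$, then
\[ \Hdg^p(X)\subseteq\dlog H^p(X,\K_p). \]
\end{SATZ}

The Hodge conjecture in this range is as strong as the whole conjecture, because one may multiply $X$ by $P_N:=(\PP^1)^N$ and a Hodge class by the class $\pt\in H^{2N}(P_N,\Q)$ of a point. Theorem~\ref{MAIN} is deduced from a statement about such products. It covers all degrees, and requires neither compactness nor a K\"ahler metric.

\begin{SATZ}[Stable holomorphic $(p,p)$-Theorem]\label{STABLE}
For every $n$ there is an integer $N(n)$ with the following property. Let $X$ be a complex manifold of dimension $n$ and let $\alpha\in H^m(X,\Q)$ have its image in $F^pH^m(X,\C)$. Then, for all $N\ge N(n)$,
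\[ \alpha\times\pt\ \in\ \dlog H^{m-p+N}(X\times P_N,\K_{p+N}). \]
\end{SATZ}

This applies, for example, to the Hodge classes on Voisin's tori \cite{Voi02}, which are not generated by Chern classes of coherent sheaves. For projective varieties, all that remains of the Hodge conjecture is a question about the first arrow in (\ref{eqcl}):

\begin{KOR}\label{GAGA}
The Hodge conjecture is equivalent to the following statement: for every smooth projective $X$ and every $\xi\in H^p(X,\K_p)$ with $\dlog\xi$ rational, some class in $H^p(X_{\mathrm{Zar}},\K^M_p)_\Q$ has the same image in $H^{2p}(X,\C)$.
\end{KOR}

We prove nothing about this GAGA statement and construct no algebraic cycles. Our bounds $N(n)$ and $n(d)=2d+N(2d)$ are not explicit. We do not know whether $N=0$ suffices for Hodge classes, so H\"ormann's theorem is not a special case of ours.

The analytic $K$-sheaves go back to Bloch \cite{Blo74}. Esnault and Levine \cite{EL99} found non-torsion zero-cycles which vanish in Bloch's analytic motivic cohomology. A different analytic version of the Hodge conjecture is due to Clausen and Scholze \cite{Cla}. It concerns the $K$-theory of nuclear modules, where infinite sums are part of the structure. A section of $\K_p$, in contrast, is locally a finite sum of symbols.

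The proof compares three complexes, placed in degrees $0,\dots,p$:
\begin{align*}
\Lambda(p)&=[\Q\to\OO\to\Lambda^2_\Q\OO\to\dots\to\Lambda^p_\Q\OO],\\
\Q(p)_a&=[\Q\to\OO\to\Omega^1_a\to\dots\to\Omega^{p-1}_a],\\
\Q(p)_D&=[\Q\to\OO\to\Omega^1\to\dots\to\Omega^{p-1}].
\end{align*}
Here $\Omega^\bullet_a=\Omega^\bullet_{\OO/\Q}$ denotes the K\"ahler differentials of $\OO$ as a sheaf of abstract rings. A rational class in $F^p$ lifts to the Deligne complex $\Q(p)_D$. The complex $\Lambda(p)$ maps to $\K_p[-p]$. It is the one used in \cite{Hor26}, and it also occurs in Goncharov's work on exponential complexes \cite{Gon15}. There are morphisms $\Lambda(p)\to\Q(p)_a\to\Q(p)_D$, and we show that the obstructions attached to both disappear on $X\times P_N$.
\begin{enumerate}
\item After stabilization by projective lines, the map $\Lambda(p)\to\K_p[-p]$ extends to $\Q(p)_a$ (Proposition~\ref{PSI}). The Steinberg relations enter here, through the Gersten resolution. Stabilizing without homotopy invariance, and studying line bundles by means of the projective bundle formula, follows Annala and Iwasa \cite{AI22}.
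\item The kernel of $\Omega^1_a\to\Omega^1$ vanishes after stabilization (Proposition~\ref{VANISH}). The idea is that an abstract derivation which commutes with Cauchy integrals is also a derivation for the termwise product of Taylor series. It therefore kills the series with coefficients $0$ and $1$, and binary expansion reduces everything to these. We need a derived form of this argument. It uses two ideas of Clausen and Scholze: summation by inverting $1-\rho\cdot\mathrm{shift}$, from their gaseous modules \cite{Cla}, and the doubling argument for the circle group \cite[Lecture IV]{Sch19}.
\item The second step works for arbitrary families of functions, which makes $N$ independent of $X$. Hard Lefschetz and a finite correspondence then replace the projective lines by directions inside a projective variety, giving Theorem~\ref{MAIN}.
\end{enumerate}

\section{Milnor $K$-sheaves}

\begin{PAR}
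Manifolds are second countable and of pure dimension. One of complex dimension $n$ has cohomological dimension at most $2n$. A {\em big sheaf} is a sheaf of $\Q$-vector spaces on the site of all complex manifolds. Tensor and exterior products without subscript are taken over $\Q$, except in twists by line bundles. We identify $\OO/\Q$ with $\K_1$ by $f\mapsto e^{2\pi if}$, put $\K_p=0$ for $p<0$, and let $h\in H^1(\PP^1,\K_1)$ be the class of $\OO(\infty)$. The coordinates of $P_N$ are $t_1,\dots,t_N$, and $h_j$ is the class $h$ in the variable $t_j$.

Kerz \cite{Ker09} proved the Gersten conjecture for Milnor $K$-theory of excellent regular local rings containing an infinite field. For a stalk $\OO_x$ with fraction field $\mathcal M_x$ it gives the exact sequence
\begin{equation}\label{eqgersten}
0\to K^M_p(\OO_x)\to K^M_p(\mathcal M_x)\to\bigoplus_{\mathrm{ht}\,\mathfrak p=1}K^M_{p-1}(\kappa(\mathfrak p)).
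\end{equation}
In particular $\bigoplus_p\K_p[-p]$ is graded commutative.
\end{PAR}

\begin{LEMMA}\label{GYSIN}
Let $Z\subset Y$ be a smooth hypersurface. If $x\in H^q(Y,\K_p)$ vanishes in $H^q(Z,\K_p)$, then $[\OO(Z)]\cdot x=0$ in $H^{q+1}(Y,\K_{p+1})$.
\end{LEMMA}
\begin{proof}
Let $\mathcal U$ be the sheaf of meromorphic functions invertible outside $Z$, tensored with $\Q$. Let $\K'$ be the image of $\mathcal U\otimes\K_p$ in the rational Milnor $K$-sheaf of $\mathcal M$. By (\ref{eqgersten}) on $Y$ and $Z$, the tame symbol gives an exact sequence
\[ 0\to\K_{p+1}\to\K'\to\K_{p,Z}\to0. \]
It receives a morphism from $(0\to\K_1\to\mathcal U\to\Q_Z\to0)\otimes\K_p$. So $[\OO(Z)]\cdot x$ is the image of $x|_Z$ under its connecting map.
\end{proof}

\begin{LEMMA}\label{SWAPK}
Let $x\in H^q(U\times\PP^1,\K_p)$ vanish on $U\times\infty$. Then $x(t_1)h_2=x(t_2)h_1$ on $U\times P_2$.
\end{LEMMA}
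\begin{proof}
Lemma~\ref{GYSIN} for the divisors $t=\infty$ and $t_1=t_2$ gives $xh=0$ and $(x(t_1)-x(t_2))(h_1+h_2)=0$.
\end{proof}

\begin{PROP}\label{TRANSFER}
Let $X$, $Y$ be smooth and projective, and let $\Gamma$ be an algebraic cycle of dimension $\dim X$ on $X\times Y$. Then $\Gamma^*:H^{p+q}(Y,\C)\to H^{p+q}(X,\C)$ maps $\dlog H^q(Y,\K_p)$ into $\dlog H^q(X,\K_p)$.
\end{PROP}
\begin{proof}
By the moving lemma of Friedlander and Lawson \cite[Theorem 3.1]{FL98}, $\Gamma$ is rationally equivalent to a cycle meeting all fibers $\{x\}\times Y$ properly. So we may assume that $X$ is connected, that $\Gamma$ is integral, and that $\pi:\Gamma\to X$ is finite and surjective. Let $g:\Gamma\to Y$ be the other projection. As $\pi_*$ is exact, it suffices to construct morphisms
\[ \pi_*g^{-1}\Omega^\bullet\to\Omega^\bullet,\qquad\pi_*g^{-1}\K_p\to\K_p \]
compatible with $\dlog$, of which the first induces $\Gamma^*$.

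For the first, pull a form back to a desingularization of $\Gamma$ and push it forward as a current. The result is $\bar\partial$-closed of type $(j,0)$, hence holomorphic.

For the second, use on stalks the norm of the finite \'etale $\mathcal M_x$-algebra $\mathcal M_x\otimes_{\C(X)}\C(\Gamma)$. Norms commute with extension of the base field and with tame symbols \cite[Chapter 7]{GS06}. By the first property the stalk maps glue: for a symbol of units on $\pi^{-1}U$ with $U$ connected, they are all computed by one norm over $\mathcal M(U)$. By the second property and (\ref{eqgersten}), they take values in $\K_p$.

Over the \'etale locus both morphisms are the sum over the sheets. Hence they are compatible there, and so everywhere.
\end{proof}

\section{Stabilization with multilinear algebra}

\begin{PAR}
Let $\mathbf D$ be the derived $\infty$-category of big sheaves. A manifold or simplicial manifold $U$ defines an object $\Q[U]$ with $\Hom(\Q[U],F[i])=H^i(U,F)$. Put $\Pi=\Q[\PP^1]/\Q[\infty]$, so that $h$ is a morphism $\Pi\to\K_1[1]$, and
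\[ E_N(p)=\underline{\RHom}(\Pi^{\otimes N},\K_{p+N}[N-p]). \]
Thus $H^i(U,E_N(p))$ consists of the classes in $H^{i-p+N}(U\times P_N,\K_{p+N})$ which vanish on all divisors $t_j=\infty$. Right multiplication by $h_{N+1}$ gives $E_N(p)\to E_{N+1}(p)$. For $F\in\mathbf D$ bounded above, define
\[ \mathbf E_p(F)=\holim_k\ \hocolim_N\ \RHom(F,\tau^{\ge-k}E_N(p)),\qquad\E(F)=\bigoplus_{i,p}H^i\mathbf E_p(F). \]
We call $F$ {\em negligible} if $\E(F)=0$.

For $F\in\mathbf D^{\le a}$ the inner complexes lie in degrees $\ge-k-a$, independently of $N$. So $\mathbf E_p$ takes realizations of simplicial objects of $\mathbf D^{\le a}$ to totalizations. In particular, a bounded above complex of negligible sheaves is negligible.

Left multiplication commutes with the transition maps and gives natural, associative maps $\mu:\E(F)\to\E(\K_j\otimes F)$. Using the diagonal of $U$, they make $\E(\Q[U]\otimes F)$ a module over $H^*(U,\K_*)$.
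\end{PAR}

\begin{LEMMA}\label{PBF}
The map $h^*\mu:\E(F)\to\E(\Pi\otimes F)$ is bijective.
\end{LEMMA}
\begin{proof}
Let $C_N$ be the cone of the morphism $E_N(p-1)[-2]\to\underline{\RHom}(\Pi,E_N(p))$ given by left multiplication by $h_0$, in a new variable $t_0$. Consider this morphism on the cohomology of a manifold. If $h_0x=0$, then $xh_{N+1}=0$. If $y(t_0)$ is a class in the target, then $y(t_0)h_{N+1}=y(t_{N+1})h_0$ by Lemma~\ref{SWAPK}. So one transition map kills both kernel and cokernel, and $C_N\to C_{N+2}$ is zero on cohomology sheaves.

A morphism $F\to(\tau^{\ge-k}C_N)[i]$ factors through a bounded truncation, and is therefore killed by finitely many transition maps. Finally, $\underline{\RHom}(\Pi,-)$ has amplitude $[0,2]$. Hence $\tau^{\ge-k}$ commutes with this functor and with cones, up to errors concentrated within bounded distance of degree $-k$. Such errors vanish in the limit over $k$.
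\end{proof}

\begin{LEMMA}\label{BAR}
Let $A$ be a sheaf or presheaf of Abelian groups, with nerve $\mathsf BA$, and let $[2]$ be induced by multiplication by $2$ on $A$. In the derived category, $[2]-1$ is invertible on the reduced part of $\Q[\mathsf BA]$, and the canonical morphism $\Q[\mathsf BA]\to A_\Q[1]$ has a section.
\end{LEMMA}
\begin{proof}
The homology in degree $j$ is $\Lambda^jA_\Q$, and $[2]$ acts on it by $2^j$. This proves the first claim. The obstruction to a section is a morphism from $A_\Q[1]$ to a shift of the part of degree $\ge2$. It commutes with $[2]-2$, which is zero on its source and invertible on its target.
\end{proof}

\begin{PROP}\label{MU}
The map $\mu:\E(F)\to\E(\K_1\otimes F)$ is surjective. Consequently, if $C_j$ is the kernel of $\K_1^{\otimes j}\to\Lambda^j\K_1$, then $C_j\otimes F$ is negligible.
\end{PROP}
\begin{proof}
Abbreviate $\E(\Q[U]\otimes F)$ to $\E(U)$. Let $\mathsf B$ be the nerve of $\C^*$ and $c:\Q[\mathsf B]\to\K_1[1]$ the class of the universal line bundle. Let $\mathsf P\to\mathsf B$ be the nerve of the action of $\C^*$ on $\PP^1$ by scaling, with its sections $0$ and $\infty$, and put $\xi=[\OO(\infty)]$. Choose the sign of the action so that $\xi$ restricts to $c$ along $\infty$. It restricts to zero along $0$. Moreover $\xi-c=[\OO(0)]$, and $\xi(\xi-c)=0$ because the sections are disjoint. Lemma~\ref{PBF} in each simplicial degree gives
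\[ \E(\mathsf P)=\E(\mathsf B)\oplus\xi\,\E(\mathsf B), \]
with multiplication by $\xi$ injective on $\E(\mathsf B)$.

For $x\in\E(\mathsf B)$, write its pullback along the classifying map of $\OO(\infty)$ as $x_0+\xi x_1$. Restriction to the two sections shows that $x_0$ is the value of $x$ at the base point and that
\begin{equation}\label{eqdiv} x=x_0+cx_1. \end{equation}
If $cx=0$, then $0=\xi(x_0+\xi x_1)=\xi(x_0+cx_1)$, so $x=0$. Thus $c$ acts injectively.

Now let $\phi\in\E(\K_1[1]\otimes F)$ and $x=c^*\phi$. Then $x_0=0$ and $[2]^*x=2x$. From (\ref{eqdiv}) and the injectivity of $c$ we get $[2]^*x_1=x_1$. By Lemma~\ref{BAR}, $x_1$ comes from $\E(F)$ and $c^*$ is injective. Hence $\phi=\mu(x_1)$.

By iteration, $\mu^j:\E(F)\to\E(\K_1^{\otimes j}\otimes F)$ is surjective. It factors through the direct summand $\E(\Lambda^j\K_1\otimes F)$, so the complementary summand is zero.
\end{proof}

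\begin{PAR}
Let $p\ge1$. The differential of $\Lambda(p)$ is $1\wedge-$, so $\Lambda(p)\simeq\Lambda^p\K_1[-p]$. The symbol map gives $s:\Lambda(p)\to\K_p[-p]=E_0(p)$. Define $\gamma_j:\Lambda^{j+1}\OO\to\Omega^j_a$ by
\[ \gamma_j(f_0\wedge\dots\wedge f_j)=j!\sum_i(-1)^if_i\,df_0\cdots\widehat{df_i}\cdots df_j. \]
Together with the identity of $\Q$ these maps form a morphism $\gamma:\Lambda(p)\to\Q(p)_a$.

The multiplicative map $\dlog$ gives morphisms
\[ e:E_N(p)\to\underline{\RHom}(\Pi^{\otimes N},\C[2N])\simeq\C. \]
They are compatible with the transition maps and factor through $\tau^{\ge-k}$ for $k\ge0$. On cohomology, $e(\xi)=\alpha$ means that $\dlog\xi=\pm\alpha\times\pt$.
\end{PAR}

\begin{PROP}\label{PSI}
For all $p\ge1$ and $k\ge0$ there are an integer $N$ and a morphism $\psi:\Q(p)_a\to\tau^{\ge-k}E_N(p)$ in $\mathbf D$ such that $e\psi$ is the canonical morphism $\Q(p)_a\to\Q\to\C$.
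\end{PROP}
\begin{proof}
We first show that $\cone(\gamma)$ is negligible. The normalized Hochschild complex $C$ of $\OO$ over $\Q$ has terms $\OO\otimes\K_1^{\otimes j}$. There are morphisms of complexes
\[ \bigoplus_j\OO\otimes\Lambda^j\K_1[j]\longrightarrow C\longrightarrow\bigoplus_j\Omega^j_a[j], \]
given by antisymmetrization and by $f_0\otimes\dots\otimes f_j\mapsto f_0\,df_1\cdots df_j$. The first is injective, and its cokernel is negligible by Proposition~\ref{MU}. The stalks of $\OO$ are filtered colimits of smooth $\Q$-algebras \cite{Pop86}, so the second is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg theorem. Thus each $\OO\otimes\Lambda^j\K_1\to\Omega^j_a$ has negligible cone.

Up to a nonzero rational factor, $\gamma_j$ is the composition of this map with the comultiplication $\Lambda^{j+1}\OO\to\OO\otimes\Lambda^j\K_1$. The latter is an isomorphism on the subsheaves $\Lambda^j\K_1$ given by $1\wedge-$ and $1\otimes-$. On the quotients it is the inclusion $\Lambda^{j+1}\K_1\to\K_1\otimes\Lambda^j\K_1$, whose cokernel is a summand of $C_{j+1}$. So $\cone(\gamma)$ is negligible, and $s$ extends to a class $\psi\in H^0\mathbf E_p(\Q(p)_a)$.

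The maps $(-1)^j\gamma_j$, followed by $\Omega^j_a\to\Omega^j$, are a homotopy between $\pm p!\,es$ and the canonical morphism $\Lambda(p)\to\Q\to\Omega^\bullet$. After rescaling $\psi$, the morphism $e\psi$ therefore agrees with the canonical one on $\Lambda(p)$. To conclude that it agrees on $\Q(p)_a$, we show $\RHom(\cone(\gamma),\C)=0$. The cone is a finite extension of shifted summands of $\OO$-modules. For an $\OO$-module $F$, scalar multiplication $\Q[\mathbb A^1]\otimes F\to F$ restricts to $0$ and $\mathrm{id}$ at two points of the affine line. Since the constant sheaf is homotopy invariant, $\RHom(F,\C)=0$.

Finally, the $k$-th component of $\psi$ is represented at some finite stage $N$.
\end{proof}

\section{Abstract differentials}

\begin{PAR}\label{BLOCKS}
Let $D=D_+$, $D_-$, $D_0$ be the subsets $|t|\le1$, $|t|\ge1$, $|t|=1$ of $\PP^1$. A {\em block} $K$ is a finite product of such sets. Let $B(K)$ be the corresponding tensor product of the rings $\Q[t]$, $\Q[t^{-1}]$, $\Q[t^{\pm1}]$. A morphism of blocks is a map induced by a homomorphism of these rings.

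Fix a set $S$. Let $A(K)$ be the ring of germs of families, indexed by $S$, of functions which are holomorphic and uniformly bounded on a common neighborhood of $K$. Consider the presheaf of cotangent complexes
\[ \LL(K)=L_{A(K)/B(K)}. \]
We use homological indices for these. For a presheaf $F$ of complexes of $B$-modules put
\[ TF(U)=\cone\Bigl(F(U\times D_+)\oplus F(U\times D_-)\xrightarrow{(t,\,t^{-1})}F(U\times D_0)\Bigr). \]
This is the shifted \v Cech complex of $F$ on $\PP^1$, twisted by the canonical bundle $\omega$. Pullback to $U\times D_0$ gives $\iota:F\to TF$, which is multiplication by the class of $dt/t$ in $H^1(\PP^1,\omega)$. Let
\[ G=\colim\,(\LL\to T\LL\to T^2\LL\to\cdots), \]
where each arrow applies $\iota$ in a new variable.
\end{PAR}

The next statement is proved in Section~\ref{SECVAN}.

\begin{PROP}\label{VANISH}
For every $S$ and every block $U$, the complex $G(U)$ is acyclic.
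\end{PROP}

For $r>1$ let $K_r$ be the open neighborhood of $K$ obtained from the sets $|t|<r$, $|t|>1/r$ and their intersection. Fix $n$, and define $C_{N,r}$ like $T^N\LL(D^n)$, with each $A(K)$ replaced by $\OO(K_r)$.

\begin{LEMMA}\label{UNIFORM}
Given $n,N,r,k$, there are $N'\ge N$ and $1<r'\le r$ such that $C_{N,r}\to C_{N',r'}$ is zero on $H_j$ for all $j\le k$.
\end{LEMMA}
\begin{proof}
Define $C_{N,r}(S)$ in the same way with the product rings $\OO(K_r)^S$. This is a presheaf of complexes on the category of sets of cardinality at most that of $\C$. The ring $\colim_r\OO(K_r)^S$ is the localization of $A(K)$ at the nowhere vanishing elements of $\ell^\infty(S)$. Hence $\colim_{N,r}C_{N,r}(S)$ is a localization of $G(D^n)$, and is acyclic.

Call a homologically bounded below complex $C$ of presheaves {\em pseudo-coherent} if, for each $k$, the functor $\RHom(C,-)$ commutes with filtered colimits of complexes with homology in degrees $\le k$. This holds for the free presheaves on objects. It is stable under shifts, cones and retracts, and holds for a bounded below complex if it holds for its terms.

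The presheaf $R:S\mapsto\OO(K_r)^S$ is representable. By Lemma~\ref{BAR}, $R^{\otimes j}[j]$ is a retract of $\Q[\mathsf BR]^{\otimes j}$, whose terms are finite sums of free presheaves. So the Hochschild complex of $R$ over $\Q$ is pseudo-coherent. In characteristic zero, the shifted cotangent complex is a functorial summand of the Hochschild complex \cite[\S8]{Qui70}. It follows that $L_{R/\Q}$, then $L_{R/B(K)}$, and then $C_{N,r}(-)$ are pseudo-coherent.

The morphism $C_{N,r}(-)\to\colim\tau_{\le k}C_{N',r'}(-)\simeq0$ therefore vanishes at a finite stage. Evaluate at a one-point set.
\end{proof}

Let $\NN$ be the kernel of $\Omega^1_a\to\Omega^1$. In local coordinates $z$, it is a direct summand isomorphic to $\Omega^1_{\OO/\Q[z]}$. So its formation commutes with restriction, as an $\OO$-module, to submanifolds. By \cite{Pop86} we have $L_{\OO/\Q}\simeq\Omega^1_a$, and $\NN$ is flat over $\OO$.

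\begin{PROP}\label{GLOBAL}
For every $n$ there is an $N$ such that, for every manifold $X$ of dimension $n$, every $\OO_X$-module $Y$ and every $q$, the product with a generator of $H^N(P_N,\omega_{P_N})$ is the zero map
\[ H^q(X,\NN\otimes_\OO Y)\to H^{q+N}(X\times P_N,\NN\otimes_\OO\mathrm{pr}^*Y\otimes\omega_{P_N}). \]
\end{PROP}
\begin{proof}
For a manifold $W$ let $\LL'(W)$ be the fiber of $L_{\OO(W)/\Q}\to\Omega^1(W)$. Its sheafification is $\NN$, and $\LL'(K_r)\to L_{\OO(K_r)/B(K)}$ is a quasi-isomorphism. For $U\subseteq X$ open, form the twisted and shifted \v Cech complex of $\LL'$ on $U\times P_N$, using in each variable the cover by $|t|<r$ and $|t|>1/r$. Let $\mathcal G_{N,r}$ be its sheafification in $U$. The product in question is induced by
\[ \NN\to\mathcal G_{N,r}\to R\,\mathrm{pr}_*(\NN\otimes\omega_{P_N})[N]. \]
On every coordinate polydisc the \v Cech complex is quasi-isomorphic to $C_{N,r}$. So Lemma~\ref{UNIFORM} holds for the homology sheaves of $\mathcal G_{N,r}$, with $N',r'$ independent of $X$. If $\NN\to\mathcal G_{N,r}$ factors through $\tau_{\ge k}$, it follows that $\NN\to\mathcal G_{N',r'}$ factors through $\tau_{\ge k+1}$. Starting from $k=0$, we reach a factorization through $\tau_{\ge2n+1}\mathcal G_{N,r}$. The derived tensor product of this complex with $Y$ has no cohomology on $X$ in degrees $\ge0$.
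\end{proof}

\begin{PAR}\label{REL}
For a big sheaf $F$, let $F^\partial$ be the sheaf on $X\times P_N$ of sections whose pullbacks to all divisors $t_j=0$ and $t_j=\infty$ vanish. On a stalk, the retractions onto the divisors through the point act as commuting idempotents. Hence $F\mapsto F^\partial$ is exact, and $F^\partial$ is resolved by the restrictions of $F$ to the intersections of these divisors. The sheaf $\C^\partial$ is the extension by zero from $X\times(\C^*)^N$. Place a class on $t_{N+1}=0$ and the zero class on $t_{N+1}=\infty$. The connecting map then gives
\[ \theta:H^q(X\times P_N,F^\partial)\to H^{q+1}(X\times P_{N+1},F^\partial), \]
naturally for complexes $F$ of big sheaves.

Let $F=\NN\otimes_\OO Y$ for a big $\OO$-module $Y$. The properties of $\NN$ give $F^\partial=\NN\otimes_\OO Y^\partial$. Compare the sequence defining $\theta$ with
\[ 0\to\omega\cong\OO(-0-\infty)\to\OO\to\OO_0\oplus\OO_\infty\to0. \]
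This shows that $\theta^{N'}$ factors through the product map of Proposition~\ref{GLOBAL} for the module $Y^\partial$ on $X\times P_N$. So $\theta^{N'}=0$ for an $N'$ depending only on $\dim X+N$.
\end{PAR}

\begin{proof}[Proof of Theorem~\ref{STABLE}]\label{MAINPROOF}
The cases $p=0$ and $p>n$ are trivial. Since we may multiply by $h$, it suffices to find one value of $N$ depending only on $n$ and $p$.

The image of $\alpha$ in $H^m(X,\Omega^{<p}_a)$ comes from the kernel $J$ of $\Omega_a^{<p}\to\Omega^{<p}$. This complex of big sheaves has a filtration of length at most $p^2$ with quotients
\[ \Lambda^b_\OO\NN\otimes_\OO\Omega^{j-b}[-j],\qquad1\le b\le j<p. \]
Each is a shifted summand of a sheaf $\NN\otimes_\OO Y$. By \ref{REL}, a power of $\theta$ moves a class in the cohomology of $J^\partial$ one step down the filtration. So there is an $N_1$, depending only on $n$ and $p$, such that $\theta^{N_1}\alpha$ lifts to
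\[ H^{m+N_1}(X\times P_{N_1},\Q(p)_a^\partial). \]
Apply the morphism $\psi:\Q(p)_a\to\tau^{\ge-k}E_{N_2}(p)$ of Proposition~\ref{PSI} with $k=2(n+N_1)+1$. For this $k$ the truncation does not change cohomology on $X\times P_{N_1}$ in degrees $\ge0$. With $N=N_1+N_2$ we obtain
\[ \xi\in H^{m-p+N}\bigl((X\times P_{N_2})\times P_{N_1},\K_{p+N_2}^\partial\bigr),\qquad\dlog\xi=\pm\theta^{N_1}(\alpha\times\pt), \]
where $\partial$ refers to the variables $t_1,\dots,t_{N_1}$ of the last factor.

If $x$ is a section of $\K^\partial_{p+N_2}$, all tame symbols of $x\cdot\{t_1,\dots,t_{N_1}\}$ vanish. By (\ref{eqgersten}) this product defines a morphism $\K^\partial_{p+N_2}\to\K_{p+N}$. Under $\dlog$ it corresponds to the wedge product with $\bigwedge_jdt_j/(2\pi it_j)$, which maps $\Omega^{\bullet,\partial}$ to $\Omega^\bullet[N_1]$. Now $\theta(1)$ generates $H^1_c(\C^*,\Z)$, and its product with $dt/(2\pi it)$ generates $H^2_c(\C^*,\Z)=H^2(\PP^1,\Z)$. So the image of $\xi$ in $H^{m-p+N}(X\times P_N,\K_{p+N})$ has $\dlog$ equal to $\pm\alpha\times\pt$.
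\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $N=n-2d\ge N(2d)$, and let $i:Z\to X$ be a smooth intersection of $N$ hyperplane sections. By hard Lefschetz, every $\alpha\in\Hdg^{n-d}(X)$ is $i_*\beta$ for some $\beta\in i^*\Hdg^d(X)$. Since $\dim Z=2d$, Theorem~\ref{STABLE} shows that $\beta\times\pt$ lies in $\dlog H^p(Z\times P_N,\K_p)$ for $p=d+N=n-d$. The cycle $\Gamma=\{(i(z),z,t)\}$ on $X\times Z\times P_N$ has dimension $n$, and $\Gamma^*(\beta\times\pt)=\alpha$. Apply Proposition~\ref{TRANSFER}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{GAGA}]
A rational class $\dlog\xi$ is a Hodge class, so the Hodge conjecture implies the statement. Conversely, for a Hodge class $\alpha$, the statement and Theorem~\ref{STABLE} make $\alpha\times\pt$ algebraic on $X\times P_N$. Push it forward to $X$.
\end{proof}

\section{Proof of vanishing}\label{SECVAN}

We keep the notation of \ref{BLOCKS}. For a presheaf $F$ and an object $V$, write $F^V=F(-\times V)$. The letter $\rho$ denotes a rational number with $0<\rho<1$. Suppose that $F$ carries endomorphisms $[\rho]$ with $[\rho][\rho']=[\rho\rho']$. We then write $F^\dagger$ for the colimit, as $\rho\to1$, of copies of $F$ along the maps $[\rho/\rho']$. It maps to $F$ by $[\rho]$ on the copy with index $\rho$.

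\begin{PAR}
Let $x,y$ be the coordinates of $D^2$. Expansion in power series gives
\begin{equation}\label{eqdec}
A^{D^2}=A\oplus xA^{D}\oplus yA^{D}\oplus(xy-1)A^{D^2},
\end{equation}
where the two middle terms consist of functions of $x$ and of $y$, respectively. Denote the projection onto $A$ by $\oint$. Consider the following embeddings $K'\to K$:
\begin{itemize}
\item the graph $U\to U\times D$ of a morphism;
\item the map $U\times D_0\to U\times D^2$ with image $xy=1$;
\item the diagonal $U\times(K_1\cap K_2)\to U\times K_1\times K_2$, for $K_i\in\{D_+,D_-,D_0\}$.
\end{itemize}
Each is cut out by one $f\in B(K)$, which is a non-zero-divisor in $A(K)$, and $A(K')=A(K)/f$. This follows from (\ref{eqdec}) or by taking difference quotients. Base change for the cotangent complex gives
\begin{equation}\label{eqqc}
F(K)\otimes^L_{B(K)}B(K')\simeq F(K')
\end{equation}
for $F=\LL$, and hence for $F=T^N\LL$ and $F=T^NG$.
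\end{PAR}

\begin{LEMMA}\label{SWAP}
The morphism $\iota:G\to TG$ is a quasi-isomorphism. For each $u\in H_kG(U)$ there is an $N$ such that $\iota^Nu$ is in the image of $H_kT^N\LL(U)\to H_kT^NG(U)$.
\end{LEMMA}
\begin{proof}
Let $F=T^N\LL$ and $v\in H_kTF(U)$. Write $\iota_j$ for $\iota$ in the variable $t_j$. We claim that $\iota_2v(t_1)$ and $\iota_1v(t_2)$ agree in $H_kT^2F(U)$ up to a factor in $\Q^*$.

For $K\in\{D_+,D_-,D_0\}$, regard $F(U\times K)$ as a quasi-coherent complex on $\mathrm{Spec}\,B(K)$ and push it forward to the scheme $\PP^1_\Q$. Let $\mathcal F_1$ be the homotopy limit over $K$. Define $\mathcal F_2$ on $\PP^1_\Q\times\PP^1_\Q$ in the same way from the $F(U\times K_1\times K_2)$. Then
\[ TF(U)=R\Gamma(\mathcal F_1\otimes\omega)[1],\qquad T^2F(U)=R\Gamma(\mathcal F_2\otimes(\omega\boxtimes\omega))[2]. \]
By (\ref{eqqc}), the derived restriction $\Delta^*\mathcal F_2$ to the diagonal is the homotopy limit of the $F(U\times(K_1\cap K_2))$. Restricting the limit to $K_1=K_2$ identifies it with $\mathcal F_1$. Under this identification, both pullback morphisms $\mathrm{pr}_j^*\mathcal F_1\to\mathcal F_2$ restrict to the identity on $\Delta$. Tensor $\mathcal F_2$ with the extension
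\[ 0\to\omega\boxtimes\omega\to(\omega\boxtimes\omega)(\Delta)\to\Delta_*\omega\to0 \]
to get a connecting map $\beta:H_kTF(U)\to H_kT^2F(U)$. The pullback of the extension along $\mathrm{pr}_1^*\omega\to\Delta_*\omega$ does not split, since $H^0(\OO(1,-1))=0$. Its class in $H^1(\mathrm{pr}_2^*\omega)\cong\Q$ is thus a nonzero multiple of $dt_2/t_2$. So $\iota_2v(t_1)\in\Q^*\beta(v)$, and the same holds for $\iota_1v(t_2)$. This proves the claim.

By the claim, a class of $T(T^N\LL)$ lies in the image of $\iota$ after one transition map. A class of $T^N\LL$ killed by $\iota$ is killed by the transition map, by renaming the variable. Hence $G\simeq TG$. For the last assertion, represent $u$ in $T^N\LL$ and use the claim to exchange its $N$ variables with the $N$ new ones.
\end{proof}

\begin{PAR}\label{DISCRETE}
Let $\mathcal S$ be the full subcategory of the blocks $D^n$, and $\mathcal S_0\subset\mathcal S$ the subcategory of projections onto ordered subsets of the coordinates. On $\mathcal S$ we use the formula
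\[ TF=\cone\bigl(F^D\oplus F^D\oplus F^{D^2}\xrightarrow{(x,\,y,\,xy-1)}F^{D^2}\bigr). \]
It agrees with the earlier one when (\ref{eqqc}) holds, and it makes sense already on $\mathcal S_0$.

Let $\mathcal P$ be the category with objects $A(D^n)$ and with the bounded $\ell^\infty(S)$-linear maps as morphisms. Here $A(D^n)$ is a union of Banach spaces, one for each radius $r>1$, and a map is {\em bounded} if it maps each of them continuously into one of those of the target. Pullbacks, multiplications and the projections in (\ref{eqdec}) are bounded. So an additive functor $Q$ from $\mathcal P$ to $\Q$-vector spaces defines an $A$-module on $\mathcal S$ which satisfies (\ref{eqdec}). In other words, $\iota:Q\to TQ$ is a quasi-isomorphism.
\end{PAR}

\begin{LEMMA}\label{OPER}
Suppose that $H_jG=0$ on all blocks for $j<k$. Then the $A$-module $M=H_kG$ on $\mathcal S$ comes from an additive functor on $\mathcal P$.
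\end{LEMMA}
\begin{proof}
By Lemma~\ref{SWAP}, $M$ maps isomorphically onto
\[ M^{D^2}/\bigl(xM^D+yM^D+(xy-1)M^{D^2}\bigr). \]
The inverse defines an $A$-linear morphism $\oint:M^{D^2}\to M$. Integrals in different pairs of variables commute, since both iterated integrals invert the same map. By (\ref{eqdec}), $\oint fu=(\oint f)u$ for $f\in A(U\times D^2)$ and $u\in M(U)$.

Let $a:U\to D$ satisfy $|a|<1$ and let $u\in M(U\times D)$. By (\ref{eqqc}) we can write $u=u(a)+(x-a)u'$. As $(x-a)/(1-ay)\equiv x$ modulo $xy-1$, we get Cauchy's formula
\begin{equation}\label{eqcauchy} \oint\frac{u(x)}{1-ay}=u(a). \end{equation}

A kernel $\kappa\in A(D^m\times D^n)$ defines an operator $u\mapsto\oint\kappa(w,y)u(x)$, with $n$ integrations, both from $A(D^n)$ to $A(D^m)$ and from $M(D^n)$ to $M(D^m)$. The operator on $A$ determines the kernel. By the rules above, kernels compose on $M$ by the same formula as on $A$. Let $[\rho]$ be pullback along $z\mapsto\rho z$. For bounded $g:A(D^n)\to A(D^m)$, the operator $g[\rho]$ has the kernel $\sum_\lambda g(z^\lambda)(\rho y)^\lambda$, and so it acts on $M$. If $g$ is a pullback followed by a multiplication, this is the given action of $g[\rho]$, by (\ref{eqcauchy}).

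Since $A$ consists of germs and cotangent complexes commute with filtered colimits, $M(D^n)^\dagger=M(D^n)$. Therefore $g_*([\rho]u):=(g[\rho])_*u$ gives a well-defined map, additive in $g$. To check compatibility with composition, write $g[\rho]=[\rho']g_1$ with a kernel operator $g_1$. Then $g'_*g_*[\rho]u=(g'[\rho'])_*g_{1*}u=(g'g[\rho])_*u$.
\end{proof}

\begin{KEYLEMMA}\label{KEY}
Let $W\in\mathcal P$, and let $Q$ be the functor $\Hom_\Q(\mathcal P(-,W),\Q)$. Every morphism $\delta:\LL\to Q[k]$ in the derived category of presheaves of $A$-modules on $\mathcal S$ becomes zero on $\mathcal S_0$.
\end{KEYLEMMA}

\begin{proof}[Proof of Proposition~\ref{VANISH}]
The complex $G$ lies in degrees $\ge0$. Suppose it is not acyclic, and let $k$ be minimal with $M=H_kG\ne0$. By (\ref{eqqc}) there is a nonzero $u\in M(D^n)$ for some $n$. Put $W=A(D^n)$ and choose a linear form $\chi$ on $M(D^n)$ with $\chi(u)\neq0$. By Lemma~\ref{OPER}, the rule $\nu(v)(g)=\chi(g_*v)$ defines a morphism $\nu:M\to Q$ with $\nu(u)\ne0$. Let $\delta$ be the composition
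\[ \LL\to G\to M[k]\to Q[k]. \]
By Lemma~\ref{SWAP}, the image of $H_kT^N\delta$ contains $\iota^N\nu(u)$ for some $N$. This class is nonzero by \ref{DISCRETE}. But $T^N\delta=0$ on $\mathcal S_0$ by Lemma~\ref{KEY}, a contradiction.
\end{proof}

It remains to prove Lemma~\ref{KEY}. We begin with some formal preparation.

\begin{PAR}\label{NULL}
Let $\mathcal E$ be a category with finite products, $\mathcal R$ a presheaf of commutative $\Q$-algebras on it, and $Q$ an $\mathcal R$-module. Let $\mathcal R[V]$ be the free module on the presheaf represented by $V$. Call a complex $C$ {\em $Q$-null over $\mathcal R$} if
\[ \RHom_{\mathcal R}(C,Q^V)=\RHom_{\mathcal R}(C\otimes_{\mathcal R}\mathcal R[V],Q)=0\quad\text{for all }V. \]
Then $C\otimes^L_{\mathcal R}Y$ is $Q$-null for every $Y$. By the bar resolution, a complex of $\mathcal R$-modules which is $Q$-null over $\mathcal R_0$, for some $\mathcal R_0\to\mathcal R$, is also $Q$-null over $\mathcal R$.

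We will use the following criterion twice. Let $\epsilon:F_1\to F_2$ commute with operators $[\rho]$. Suppose that for every $\rho$ there is a map $s:\Ext^*(F_1,Q)\to\Ext^*(F_2,Q)$ with
\begin{equation}\label{eqcrit} s\epsilon^*=[\rho]^*,\qquad\epsilon^*s=[\rho]^*. \end{equation}
Then all $[\rho]$ kill the kernel and cokernel of $\epsilon^*$. As every $\rho$ is a product of two such numbers, they kill $\Ext^*(\cone(\epsilon),Q)$. So $\RHom(\cone(\epsilon)^\dagger,Q)=0$.
\end{PAR}

\begin{LEMMA}\label{COT}
Let $\mathcal R\to\mathcal R'$ be a morphism of presheaves of commutative $\Q$-algebras on $\mathcal E\times\mathcal E'$, with cone $C$, and let $Q$ be an $\mathcal R'$-module. Suppose that $C(-,e')$ is $Q(-,e)$-null over $\mathcal R(-,e')$ for every morphism $e\to e'$ in $\mathcal E'$. Then $\RHom_{\mathcal R'}(L_{\mathcal R'/\mathcal R},Q)=0$.
\end{LEMMA}
\begin{proof}
The bar resolution along $\mathcal E'$ writes $\RHom(L,Q)$ as a totalization of products of the complexes $\RHom_{\mathcal R'(-,e')}(L(-,e'),Q(-,e))$, indexed by chains $e\to\dots\to e'$. So we may assume that $\mathcal E'$ is trivial. Now $L[1]$ is a functorial summand of the derived Hochschild complex of $\mathcal R'$ over $\mathcal R$, taken modulo $\mathcal R'$ \cite[\S8]{Qui70}. The skeleton filtration of this complex has quotients $\mathcal R'\otimes^L_{\mathcal R}C^{\otimes j}[j]$ with $j\ge1$, the tensor powers being derived over $\mathcal R$. On each of them $\RHom_{\mathcal R'}(-,Q)$ vanishes.
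\end{proof}

\begin{PAR}\label{SEQ}
Let $\mathcal I$ be the category of the sets $\N^m$ and the affine maps with coefficients in $\N$. For $i\in\N^m$ let $|i|$ be the sum of its entries. For $U\in\mathcal S$, $I=\N^m$ and $0<r<1$, let $R_r(U,I)$ be the space of sequences $(f_i)_{i\in I}$ in $A(U)$ such that $\sum_if_i\,(ry)^i\in A(U\times D^m)$. We regard it as an object of $\mathcal P$. The intersection
\[ R(U,I)=\bigcap_{r<1}R_r(U,I) \]
consists of the sequences of subexponential growth. It is a presheaf of rings on $\mathcal S\times\mathcal I$ for the {\em termwise} product. Define
\[ Q(U,I)=\Hom_\Q\bigl(\colim_r\mathcal P(R_r(U,I),W),\Q\bigr). \]
For $I=\N^0$ we recover $A$ and $Q$.

Call a map between spaces $R(U,I)$ bounded if it comes from a morphism of the pro-objects $(R_r)_r$ of $\mathcal P$. That morphism is determined by its values on finitely supported sequences. So bounded maps act on the $Q(U,I)$, and identities between them persist. Pullbacks in $\mathcal S\times\mathcal I$ and multiplications by elements of $R$ are bounded, so $Q$ is an $R$-module. The termwise projections (\ref{eqdec}) are bounded as well.

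Finally, let $\tau$ be pullback along $j\mapsto j+1$ in a factor $\N$ of $I$. The series $\sum_j\rho^j\tau^j$ is bounded on $R_r$ for $r>\rho$. Hence $1-\rho\tau$ is invertible on $Q(U,I)$.
\end{PAR}

We compare $R$ with three smaller rings. The first is $b(I)=\ell^\infty(S\times I)$.

\begin{LEMMA}\label{STEPA}
On $\mathcal S_0\times\mathcal I$ we have $\RHom_b(L_{b/\Q},Q)=0$.
\end{LEMMA}
\begin{proof}
Let $b_0\subset b$ consist of the functions with finitely many values, all in $\Q(\sqrt{-1})$. Each $b_0(I)$ is a filtered union of finite \'etale $\Q$-algebras, so $L_{b/\Q}\simeq L_{b/b_0}$. We have
\[ b/b_0=\mathbb T\otimes_\Z\Q,\qquad\mathbb T(I)=\bigl(\C/\Z[\sqrt{-1}]\bigr)^{S\times I}. \]
By \ref{NULL} and Lemma~\ref{COT} it suffices to show that every morphism $\phi:b/b_0\to Q'[k]$ in the derived category of presheaves on $\mathcal I$ is zero, where $Q'=Q(U,-)^V$.

The rule $x\mapsto(2^jx)_{j\in\N}$ is a morphism $\eta:\mathbb T\to\mathbb T^\N$ with $\tau\eta=2\eta$. Hence $\phi^\N\eta$ is killed by $1-\frac12\tau$, which is invertible on $Q'^{\,\N}$. So $\phi^\N\eta=0$, and evaluation at $j=0$ gives $\phi=0$.
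\end{proof}

Next, the set $D^m(U)$ of morphisms $U\to D^m$ is a monoid under coordinatewise multiplication. For $I=\N^m$ consider the monoid rings
\[ B_1(U,I)=B(U)[D^m(U)],\qquad A_1(U,I)=A(U)[D^m(U)]. \]
An affine map $j\mapsto i_0+\sum_lj_li_l$ acts by $[a]\mapsto a^{i_0}[a^{i_1},a^{i_2},\dots]$. Then $[a]\mapsto(a^i)_{i\in I}$ is a morphism of presheaves of rings $\epsilon:A_1\to R$.

\begin{LEMMA}\label{STEPB}
On $\mathcal S\times\mathcal I$ we have $\RHom_R(L_{R/A_1},Q)=0$.
\end{LEMMA}
\begin{proof}
We apply Lemma~\ref{COT}. Fix $J\to I=\N^m$ and $V\in\mathcal S$, and put
\[ F_1=A_1(-,I)=A[D^m],\qquad F_2=R(-,I),\qquad Q'=Q(-,J)^V. \]
Let $[\rho]$ be multiplication by $[\rho,\dots,\rho]\in F_1$, that is, by the sequence $\rho^{|i|}$. On the spaces $R_r(U,J)$ it multiplies by a sequence whose inverse grows at an exponential rate tending to $1$ as $\rho\to1$. So $[\rho]$ is injective on $Y=\colim_r\mathcal P(R_r(U,J),W)$, and each element of $Y$ is divisible by $[\rho]$ for $\rho$ near $1$. Thus $Y^\dagger=Y$. Dually, $Q'$ is the homotopy limit of copies of itself along the maps $[\rho/\rho']$. Therefore
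\[ \RHom_{F_1}(\cone(\epsilon),Q')\simeq\RHom_{F_1}(\cone(\epsilon)^\dagger,Q'). \]
By \ref{NULL} it now suffices to verify (\ref{eqcrit}) over $A$.

Let $x,y$ be the two groups of $m$ coordinates of $D^{2m}$. Define an $A$-linear morphism $\kappa:F_2\to F_1^{D^{2m}}$ and the map $s$ by
\[ \kappa(f)=\Bigl(\sum_if_i\,(\rho y)^i\Bigr)[x],\qquad s(\phi)=\oint\circ\ \phi^{D^{2m}}\circ\kappa. \]
Taking Taylor coefficients gives $\oint\epsilon\kappa=[\rho]$. For modules satisfying (\ref{eqdec}), the integral is the natural morphism $F^{D^2}\to TF\simeq F$. So every $\phi:F_2\to Q'[k]$ commutes with $\oint$, and $s\epsilon^*=[\rho]^*$.

The module $F_1$ is projective, and $\Ext^*(F_1,Q')=Q'(D^m)$. On this group $\epsilon^*s$ is
\[ u\mapsto\oint\frac{u(x)}{\prod_l(1-\rho z_ly_l)}=u(\rho z). \]
The equality is an identity of bounded maps on $R$, so it holds on $Q'$. Hence $\epsilon^*s=[\rho]^*$.
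\end{proof}

Finally, for $U=D^n$ with coordinates $z$, let $\sigma=\N^n\in\mathcal I$ be the monoid of exponents and $\sigma(I)=\Hom_{\mathcal I}(I,\sigma)$. On $\mathcal S_0\times\mathcal I$ consider the monoid rings
\[ B_2(U,I)=\Q[\sigma(I)],\qquad A_2(U,I)=b(I)[\sigma(I)]. \]
They map to $R$ by $[\lambda]\mapsto(z^{\lambda(i)})_i$. The map on $B_2$ lifts to $B_1$: for $\lambda(i)=\lambda_0+\sum_li_l\lambda_l$, send $[\lambda]$ to $z^{\lambda_0}[z^{\lambda_1},\dots,z^{\lambda_m}]$. Let $[\rho]$ be the $b$-algebra endomorphism $[\lambda]\mapsto\rho^{|\lambda|}[\lambda]$ of $A_2$. Then $A_2^\dagger\to A_2\to R$ lands in the subring $R'\subset R$ of sequences which are uniformly bounded on a fixed neighborhood of $U$.

\begin{LEMMA}\label{STEPC}
On $\mathcal S_0\times\mathcal I$ we have $\RHom_{R'}(L_{R'/A_2^\dagger},Q)=0$.
\end{LEMMA}
\begin{proof}
Fix $U'\to U$ and $V\in\mathcal I$. On $\mathcal I$ put
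\[ F_1=A_2(U,-)=b[\sigma],\qquad F_2=b^\sigma,\qquad Q'=Q(U',-)^V. \]
Write elements of $F_2(I)$ as functions $c(i,\nu)$ of $(i,\nu)\in I\times\sigma$. Let $[\rho]$ multiply by $\rho^{|\nu|}$, and let $\epsilon:F_1\to F_2$ send $[\lambda]$ to the characteristic function of $\nu=\lambda(i)$. By Cauchy's estimates, the maps $c\mapsto\sum_\nu c(i,\nu)(\rho z)^\nu$ identify $F_2^\dagger$ with $R'(U,-)$, and $\epsilon^\dagger$ with $A_2^\dagger\to R'$. By \ref{NULL} and Lemma~\ref{COT} it suffices to verify (\ref{eqcrit}) over $b$.

For $F=F_2$ and $F=Q'$, the operators $1-\rho\tau_l$ in the $n$ coordinates of $\sigma$ are invertible on $F^\sigma$. Let $\Sigma:F^\sigma\to F$ be $\prod_l(1-\rho\tau_l)^{-1}$ followed by evaluation at $0$. On sequences it is $(f_\mu)\mapsto\sum_\mu\rho^{|\mu|}f_\mu$. By its definition, it commutes with every $\phi:F_2\to Q'[k]$. Define $\kappa:F_2\to F_1^\sigma$ and $s$ by
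\[ \kappa(c)=c(i,\mu)\,[\mu],\qquad s(\phi)=\Sigma\circ\phi^\sigma\circ\kappa, \]
where $[\mu]$ is the generator given by the projection $I\times\sigma\to\sigma$. Then
\[ (\Sigma\epsilon\kappa c)(i,\nu)=\sum_\mu\rho^{|\mu|}c(i,\mu)1_{\mu=\nu}=\rho^{|\nu|}c(i,\nu), \]
so $s\epsilon^*=[\rho]^*$. On $\Ext^*(F_1,Q')=Q'(\sigma)$, the map $\epsilon^*s$ is induced by the bounded map $(f_\lambda)_\lambda\mapsto(\sum_\mu\rho^{|\mu|}1_{\mu=\lambda}f_\mu)_\lambda=(\rho^{|\lambda|}f_\lambda)_\lambda$. Hence $\epsilon^*s=[\rho]^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{KEY}]
Since $A_1=A\otimes_BB_1$ and $B_1$ is flat over $B$, we have $L_{A_1/B_1}=\LL\otimes^L_AA_1$. So $\delta$ extends to a morphism $L_{A_1/B_1}\to Q[k]$ on $\mathcal S\times\mathcal I$. By Lemma~\ref{STEPB} it extends further to $\delta':L_{R/B_1}\to Q[k]$.

Restrict to $\mathcal S_0\times\mathcal I$. The constant $\lambda$ span a copy of $B$ in $B_2$, on which $[\rho]$ is invertible. So $A_2^\dagger$ is a $B$-algebra, and there is a commutative diagram
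\[
\begin{array}{ccccc}
L_{A_2^\dagger/B}&\longrightarrow&L_{A_2/B_2}&&\\
\downarrow&&\downarrow&&\\
L_{R'/B}&\longrightarrow&L_{R/B_1}&\xrightarrow{\ \delta'\ }&Q[k].
\end{array}
\]
We have $L_{A_2/B_2}=L_{b/\Q}\otimes^L_bA_2$, so $\delta'$ vanishes on it by Lemma~\ref{STEPA}. Hence $\delta'$ vanishes on $L_{A_2^\dagger/B}$, and then on $L_{R'/B}$ by Lemma~\ref{STEPC}. At $I=\N^0$ we have $R'=A$, and the bottom row is the restriction of $\delta$ to $\mathcal S_0$.
\end{proof}

\end{document}
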